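\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[YTD and optimal degenerations in cohomogeneity one]{The Yau-Tian-Donaldson conjecture and optimal degenerations for cohomogeneity one varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Yau-Tian-Donaldson conjecture for invariant metrics on normal projective varieties of cohomogeneity one, with an invariant boundary whose coefficients lie in \([0,1]\). One special test configuration decides existence, and no assumption is made on the singularities. When this test configuration does not have positive Donaldson-Futaki invariant, its central fiber carries an explicit extremal metric. We show that this metric computes the infimum of the Calabi functional and is the limit of all invariant minimizing sequences. It is also the Gromov-Hausdorff limit of the constant scalar curvature metrics as the cone angle decreases to a positive critical value.
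\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a normal projective variety with a linear action of a connected compact Lie group \(K\). It has \emph{cohomogeneity one} if some orbit is a real hypersurface. It is then a spherical variety of rank one under \(G=K^{\bbC}\). By a \emph{cohomogeneity one pair} \((X,D)\) we mean such a variety together with a \(G\)-stable divisor \(D\) with real coefficients in \([0,1]\).

Canonical metrics on the smooth varieties of this class have a long history. The horospherical ones, which have two closed orbits, carry an extremal metric in each Kähler class by Hwang \cite{Hwa94} and Guan \cite{Gua95}. For the others, the equation cannot be integrated explicitly. Guan and Chen \cite{GC00} began to study it family by family. Delcroix \cite{RK1} proved that a class on a smooth \(X\) contains a constant scalar curvature Kähler (cscK) metric exactly when it is K-stable for special equivariant test configurations, and he found classes where this fails.

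Delcroix's theorem leaves two questions open. First, its algebraic half holds for singular varieties, but the metrics come from an existence theorem for smooth polarized manifolds. The later general results \cite{BJ,Tru} also concern manifolds, and the singular existence theorem of \cite{PT} requires log terminal singularities, a suitable resolution and coercivity of the Mabuchi functional. Second, the theorem does not say what replaces the cscK metric in an unstable class. We answer both questions.

A Kähler metric on \((X,D)\) has cone angle \(2\pi\beta\) along a component of coefficient \(1-\beta<1\), and is of Poincaré type along a component of coefficient one. Throughout, we exclude the product of \((\bbP^1,0+\infty)\) with a flag manifold, for which all equivariant Donaldson-Futaki invariants vanish. The Donaldson-Futaki invariant of the special test configuration is an explicit number \(\cL(t)\), recalled in Section~\ref{sec_rec}.

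\begin{thm}\label{thm_YTD}
A Kähler class on a cohomogeneity one pair \((X,D)\) contains a \(K\)-invariant cscK metric if and only if it is K-stable with respect to special equivariant test configurations. This means \(\cL(t)=0\) if \(X\) is horospherical, and \(\cL(t)>0\) otherwise. The invariant cscK metric is unique up to \(G\)-equivariant automorphisms.
\end{thm}

The variety need not be \(\bbQ\)-Gorenstein, and the class need not be rational. If \(X\) is smooth and \(D=0\), the metric is smooth, and any cscK metric becomes invariant after an automorphism \cite{Cal85}. We thus recover the theorem of \cite{RK1}, with an independent existence proof. For singular varieties and pairs, we prove non-existence and uniqueness among invariant metrics only.

Write \(S(\omega)\) for the scalar curvature, \(\bar S\) for its mean value, and \(\lVert\cdot\rVert\) for the \(L^2\) norm.

\begin{thm}\label{thm_unstable}
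Assume that \(X\) is not horospherical and that \(\cL(t)\leq 0\). Let \((X_0,D_0)\) be the central fiber of the special equivariant test configuration.
\begin{enumerate}
\item The pair \((X_0,D_0)\) carries an explicit extremal metric \(\omega_{\infty}\), which is cscK if and only if \(\cL(t)=0\).
\item Over the invariant Kähler metrics on \((X,D)\) in the given class,
\[ \inf_{\omega}\lVert S(\omega)-\bar S\rVert=\lVert S(\omega_{\infty})-\bar S\rVert=\frac{-\cL(t)}{\lVert t-\bar t\rVert}. \]
If \(X\) is smooth and \(D=0\), this is also the infimum over all Kähler metrics in the class. If \(\cL(t)<0\), the special test configuration is, up to scaling, the only equivariant one which realizes this bound.
\item After equivariant symplectic identifications, every invariant minimizing sequence converges to \(\omega_{\infty}\), locally uniformly on the union of the principal orbits.
\item There are invariant minimizing sequences whose scalar curvatures converge uniformly. If \(D\) has coefficient less than one, they converge to \((X_0,\omega_{\infty})\) in the Gromov-Hausdorff sense.
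\end{enumerate}
\end{thm}

Donaldson \cite{Don05} bounded the Calabi functional from below by test configurations and conjectured that the bound is sharp; see \cite{His} for polarized manifolds. The point here is that one special test configuration attains it and that the limiting geometry is identified. This should be compared with Székelyhidi's ruled surface \cite{Sze}, which breaks into several pieces. Semistable degenerations of spherical varieties were studied algebraically in \cite{LZ}. Our convergence result also applies at the critical cone angle (Corollary~\ref{cor_wall}). For Kähler-Einstein metrics, such a limit was predicted by Li and Sun \cite{LS}, and studied by Delcroix \cite{DelLim} and by Biquard and Guenancia \cite{BG}. Finally, the restriction to cohomogeneity one is needed: special test configurations do not suffice for toric surfaces \cite[Section~7.2]{Don02}.

The paper is organized as follows. Section~\ref{sec_rec} recalls the combinatorial data. In Section~\ref{sec_scal} we compute the scalar curvature of invariant metrics without using the classification of rank one spaces. It differs from the horospherical formula by a term governed by a positive and monotone function. In Section~\ref{sec_proof} we determine by a shooting argument all the functions which are scalar curvatures, and deduce Theorem~\ref{thm_YTD}. Theorem~\ref{thm_unstable} is proved in Section~\ref{sec_unstable}, and Section~\ref{sec_ex} contains examples.

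\section{Recollections}\label{sec_rec}

\subsection{On rank one spherical varieties}

We refer to \cite{HS82,Cup03} for the link with cohomogeneity one, and to \cite{Kno91,Bri89,RK1} for the facts below. Let \(G/H\) be the open orbit of \(X\), let \(n=\dim X\), and let \(\sigma\) generate the weight lattice. A Kähler class \(\Omega\) is the class of an ample real line bundle. Its moment polytope is a segment
\[ \{\lambda_t=\chi+t\sigma\mid s_-\leq t\leq s_+\}. \]
Let \(\varpi\) be the half sum of the positive roots. Let \(R_X^+\) be the set of positive roots not orthogonal to the whole segment, and \(\varpi_X\) their half sum. Set
\[ P(t)=\prod_{\alpha\in R_X^+}\frac{\langle\alpha,\lambda_t\rangle}{\langle\alpha,\varpi\rangle},\qquad V(t)=\sum_{\alpha\in R_X^+}\frac{2\langle\alpha,\varpi\rangle}{\langle\alpha,\lambda_t\rangle}. \]
On \(]s_-,s_+[\), the function \(P\) is positive and \(V\) is convex. At an endpoint where \(P\) vanishes, \(V\) has a simple pole and tends to \(+\infty\). Norms and mean values of functions of \(t\) refer to the measure \(P\,dt\).

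There is a smooth model \(\pi:\tX\to X\), isomorphic over \(G/H\), in which the closed orbits are divisors. If \(X\) is horospherical, \(\tX\) is a \(\bbP^1\)-bundle over a flag manifold, and \(X\) has one closed orbit for each endpoint \(s_{\pm}\). Otherwise \(X\) has a single closed orbit, attached to \(s_+\). A closed orbit of \(X\) is a divisor exactly when \(P\) does not vanish at its endpoint.

Suppose that \(X\) is not horospherical. Then \(\tX=G/H\cup E\), where \(E\) is a flag manifold with anticanonical weight \(2\varpi_X\). We may assume \(G\) semisimple. We take for \(\sigma\) the spherical root, which is a non-negative combination of simple roots, and we choose \(\chi\perp\sigma\). Then \(s_-\geq0\). If \(s_-=0\), the dominant weight \(\chi\) is orthogonal to the simple roots occurring in \(\sigma\), so \(P(0)=0\). Let \(s_{\infty}\in[s_+,+\infty]\) be the first zero of \(P\) after \(s_-\). By Brion's criterion, the class
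\[ \Omega_s=\pi^*\Omega+(s-s_+)[E] \]
is Kähler on \(\tX\) for \(s_-<s<s_{\infty}\), with moment segment \([s_-,s]\). The nef class \(\Omega_{s_-}\), whose polytope is a point, is the pull-back of a Kähler class by an equivariant morphism to a flag manifold.

\subsection{On K-stability of pairs}

Let \(1-\beta_{\pm}\) be the coefficient in \(D\) of the divisor attached to \(s_{\pm}\), with \(\beta_{\pm}=1\) if there is no such divisor. For \(A\in L^1(P\,dt)\), set
\[ \cL_A(g)=\beta_-P(s_-)g(s_-)+\beta_+P(s_+)g(s_+)+\int_{s_-}^{s_+}g\,(V-A)P\,dt \]
and \(F_A(s)=\cL_A(\max(t-s,0))\). Thus
\begin{equation}\label{eq_F}
F_A''=(V-A)P,\qquad F_A(s_+)=0,\qquad F_A'(s_+)=-\beta_+P(s_+).
\end{equation}
If \(\cL_A(1)=0\), then also \(F_A(s_-)=\cL_A(t)\) and \(F_A'(s_-)=\beta_-P(s_-)\).

Let \(\bar S\) be the constant for which \(\cL:=\cL_{\bar S}\) vanishes on constants. For rational classes, equivariant test configurations correspond to rational piecewise linear convex functions \(g\), which must be non-decreasing if \(X\) is not horospherical \cite{KSSV2}. Their non-Archimedean Mabuchi functional is \(\cL(g)\) up to a positive factor, the \(\beta_{\pm}\) accounting for the usual boundary term. Special test configurations correspond to affine functions. For \(g=t\), the central fiber \(X_0\) is the horospherical variety with the same lattice and moment polytope, and \(D_0\) has the same \(\beta_{\pm}\). For real classes we take this description as the definition.

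\subsection{On Kähler metrics on pairs}

We write \(dd^c=\frac{i}{2\pi}\partial\bar\partial\) and \(S\,\omega^n=n\rho\wedge\omega^{n-1}\), where \(\rho\) is the Ricci form, normalized to represent \(c_1\). If \(\omega=\frac{i}{2\pi}g_{j\bar k}dz^j\wedge d\bar z^k\), norms are computed with \(g_{j\bar k}\), and \(\Delta=g^{j\bar k}\partial_j\partial_{\bar k}\).

Fix an invariant form \(\theta\in\Omega\) which is a positive combination of Fubini-Study forms. A \emph{Kähler metric on \((X,D)\)} is a positive current \(\theta+dd^c\varphi\) with the following properties. It is a smooth Kähler form on \(X_{\mathrm{reg}}\setminus D\). Near a component \(\{z_1=0\}\) of \(D\) of coefficient \(1-\beta\), it is quasi-isometric to
\[ \frac{|dz_1|^2}{|z_1|^{2-2\beta}}+\sum_{j>1}|dz_j|^2\quad(\beta>0),\qquad\frac{|dz_1|^2}{|z_1|^2\log^2|z_1|}+\sum_{j>1}|dz_j|^2\quad(\beta=0). \]
The potential \(\varphi\) is \(O(\log(-\log|z_1|))\) along components with \(\beta=0\), and is continuous on the rest of \(X\).

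\section{Scalar curvature of invariant metrics}\label{sec_scal}

Orbits will be labelled by a fixed function \(\tau\), and by a moment coordinate \(t\) which depends on the metric. A dot means \(d/d\tau\) and a prime means \(d/dt\). We set \(\Theta=|\partial t|^2\), and write \(v\,d\tau\) for the push-forward of \(\omega^n/n!\).

If \(X\) is horospherical, \(G/H\) is a \(\bbC^*\)-bundle and \(\tau\in\bbR\) is the logarithm of an invariant squared norm. Invariant metrics are given by the Calabi ansatz \cite{HwS}. They correspond to increasing functions \(t(\tau)\), adding \(dd^c\varphi\) adds \(\dot\varphi\) to \(t\), and
\[ \Theta=\dot t,\qquad v=P\dot t,\qquad SP=VP-(P\Theta)''. \]
In the notation below, this is the case \(\cE=b=c=0\) and \(p=t\). Until Section~\ref{sec_key}, we assume that \(X\) is not horospherical. For horosymmetric varieties, another formula for the scalar curvature is given in \cite{DelHoro}.

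\subsection{Coordinates}

We view elements \(\xi\in\mathfrak g\) as holomorphic vector fields, and identify \(i\mathfrak k\) with its dual. A closed invariant real \((1,1)\)-form \(\eta\) has an equivariant moment map \(\mu_{\eta}\) with values in \(i\mathfrak k\). It is linear in \(\eta\), and \(\langle\mu_{dd^c\varphi},\xi\rangle=\xi(\varphi)\). For a Kähler form \(\omega\in\Omega_s\) on \(\tX\), define \(t\) by \(\mu=\mu_{\omega}\in K\cdot\lambda_t\). Then \(t\) identifies \(\tX/K\) with \([s_-,s]\), and pushes \(\omega^n/n!\) forward to \(P\,dt\) \cite{Bri87,Bri89}. The non-principal orbits are \(E\) and \(Z=\{t=s_-\}\subset G/H\).

Fix one such Kähler form \(\omega_0\), and give its data the index \(0\). On \(G/H\), every invariant metric that we consider has the form \(\omega_0+dd^c\varphi\).

The next function is the Monge-Ampère exhaustion of \cite{PW} when \(G/H\) is symmetric.

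\begin{lem}\label{lem_tau}
There is an invariant function \(\tau:G/H\to[0,+\infty[\), which vanishes on \(Z\) and is a smooth coordinate on the set of principal orbits, such that \(\nu=\mu_{dd^c\tau}\) has constant norm \(|\sigma|\). The smooth invariant functions are the smooth functions of \(u=\tau^2\) near \(Z\), and of \(x=e^{-\tau}\) near \(E\).
\end{lem}

\begin{proof}
For any coordinate \(\tau\), the map \(\nu\) does not vanish, because \(G\) is transitive. A change of coordinate multiplies \(\nu\) by its derivative, so the condition determines \(d\tau\).

Near \(Z\), the smooth invariant functions are the smooth functions of \(\varrho^2\), where \(\varrho\) is the distance to \(Z\). Since \(TZ+JTZ\) is the whole tangent space, \(|\mu_{dd^c\varrho^2}|^2\) is \(\varrho^2\) times a positive smooth function of \(\varrho^2\). Hence \(\tau/\varrho\) is a positive smooth function of \(\varrho^2\).

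Let \(z_E\in E\) be the point where the moment maps of the classes \(\Omega_s\) take the values \(\lambda_s\). By linearity, the curvature form \(dd^c(-\log|s_E|^2)\) of \(\mathcal O(E)\) has moment map \(\sigma\) at \(z_E\). Hence \(\tau+\log|s_E|^2\) is smooth near \(E\).
\end{proof}

Set \(p_{\eta}=\langle\mu_{\eta},\nu\rangle/|\sigma|^2\) and \(p=p_{\omega}\). Adding \(dd^c\varphi\) to \(\eta\) adds \(\dot\varphi\) to \(p_{\eta}\), and does not change \(\mu_{\eta}^{\perp}=\mu_{\eta}-p_{\eta}\nu\). Near \(Z\), the function \(p_{\eta}/\tau\) is smooth in \(u\), since \(\langle\mu_{\eta},\mu_{dd^cu}\rangle\) is smooth, invariant and zero on \(Z\). We have \(|\mu|^2=|\chi|^2+|\sigma|^2t^2\), and the \((1,0)\)-gradient of \(|\mu|^2/2\) at \(z\) is the value at \(z\) of the vector field \(\mu(z)\). Therefore
\begin{equation}\label{eq_tp}
t^2=p^2+c(\tau),\qquad\Theta=\frac pt\,\dot t,\qquad\text{where }c=\frac{|\mu^{\perp}|^2-|\chi|^2}{|\sigma|^2}.
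\end{equation}
In particular \(p>0\) on principal orbits. The function \(c\) depends neither on \(\omega\) nor on \(s\). It is smooth on \(\tX\), and equals \(s_-^2\) on \(Z\) and \(0\) on \(E\). Since \(c\leq t^2\leq s^2\) and \(s\) can be taken close to \(s_-\), we have \(c\leq s_-^2\).

\begin{lem}\label{lem_pos}
For \(\omega=\omega_0+dd^c\varphi(\tau)\), define \(t=\sqrt{p^2+c}\). Then \(\omega\) is positive along any principal orbit where
\[ p>0,\qquad s_-<t<s_{\infty},\qquad\dot t>0. \]
Its germ there is the germ of an invariant Kähler form on \(\tX\) in some class \(\Omega_s\). Conversely, if \(\omega\) is Kähler on \(G/H\), these conditions hold on all principal orbits.
\end{lem}

\begin{proof}
Fix \(\tau\). The conditions define a connected open set \(U\) of values of \((p,\dot p)\). The density \(v\) is a polynomial in \((p,\dot p)\). By Stokes' formula, the volume of the sublevel set of \(\tau\) is a polynomial in \(p\). They equal \(P(t)\dot t\) and \(\int_{s_-}^tP\) for small perturbations of \(\omega_0\), hence on all of \(U\) by analyticity. So \(\omega\) is non-degenerate on \(U\), and therefore positive.

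One of these two polynomials vanishes at each boundary point of \(U\). A segment of Kähler forms on \(G/H\) starting at \(\omega_0\) thus cannot leave \(U\), which proves the converse. To extend a germ, take \(s>t\), and extend \(t(\tau)\) with \(\dot t>0\) so that it agrees near \(Z\) and \(E\) with the moment coordinate of a Kähler form in \(\Omega_s\).
\end{proof}

Local identities therefore need only be checked for Kähler forms on \(\tX\).

\subsection{The formula}

Choose root vectors of norm one with \(e_{-\alpha}=e_{\alpha}^*\). At a point where \(\mu=\lambda_t\), equivariance of \(\mu\) gives \(|e_{\alpha}|^2-|e_{-\alpha}|^2=\langle\alpha,\lambda_t\rangle\) for the corresponding vector fields. At such a point, define
\[ \cE=\frac{2}{|\sigma|^2\,t}\sum_{\alpha>0}|e_{-\alpha}|^2. \]
Then \(\cE>0\) on principal orbits. Otherwise a maximal unipotent subgroup would fix a point of \(G/H\), and \(X\) would be horospherical.

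\begin{prop}\label{prop_scal}
Define \(N\) by \(PN=(P\Theta)'-P\cE\). Then \(SP=VP-(PN)'\).
\end{prop}

\begin{proof}
Let \((\xi_a)\) be an orthonormal basis of \(i\mathfrak k\). At a point where \(\mu=\lambda_t\), we have \(d\langle\mu,\xi\rangle=\langle\sigma,\xi\rangle dt\) for \(\xi\) in the Cartan subalgebra. Hence
\begin{equation}\label{eq_cas}
\sum_a|\xi_a|^2=\langle\lambda_t,2\varpi\rangle+|\sigma|^2(\Theta+t\cE).
\end{equation}
Since \(\mu_{\rho}=-\Delta\mu\), we have \(\frac12\Delta|\mu|^2=\sum_a|\xi_a|^2-\langle\mu,\mu_{\rho}\rangle\). Integration by parts against functions of \(t\) gives \(\Delta t=(P\Theta)'/P\), so that \(\frac12\Delta|\mu|^2=|\sigma|^2(\Theta+t(P\Theta)'/P)\). Thus
\begin{equation}\label{eq_mumu}
\langle\mu,\mu_{\rho}\rangle=\langle\lambda_t,2\varpi\rangle-|\sigma|^2tN.
\end{equation}

Let \(\lambda^{\varepsilon}\) be the dominant conjugate of the moment map of \(\omega+\varepsilon\rho\). By adjunction, \(\mu_{\rho}(z_E)=2\varpi_X+\sigma\), so \(\lambda^{\varepsilon}\) takes values in \(\chi+2\varepsilon\varpi_X+\bbR\sigma\). By \eqref{eq_mumu}, its derivative at \(\varepsilon=0\) is \(2\varpi_X-N\sigma\). View \(P\) as a polynomial on the space of weights. For a smooth function \(g\) on this space, supported near a compact part of the open segment,
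\[ \int g(\lambda^{\varepsilon})\frac{(\omega+\varepsilon\rho)^n}{n!}=\int(gP)(\lambda_t+2\varepsilon\varpi_X)\,dt. \]
Differentiating gives \(SP+(PN)'=\partial_{2\varpi_X}P\). The polynomial \(P\) is invariant under the reflections in the roots orthogonal to the segment. So \(\partial_{2\varpi_X}P=\partial_{2\varpi}P=VP\) along the segment.
\end{proof}

Set \(\kappa=\langle2\varpi,\sigma\rangle/|\sigma|^2\), and introduce two functions of \(\tau\) alone:
\[ b=\frac{\langle\mu^{\perp},\mu_{\rho}^{\perp}\rangle-\langle\chi,2\varpi\rangle}{|\sigma|^2},\qquad m=p_{\rho_0}+\frac{\dot v_0}{v_0}. \]
If \(c_{\varepsilon}\) is the function \(c\) of \(\omega_0+\varepsilon\rho_0\), then \(2b=\partial_{\varepsilon}c_{\varepsilon}|_{\varepsilon=0}\). So \(b\) is smooth on \(\tX\) and vanishes on \(E\). The function \(m\) is \(O(1/\tau)\) near \(Z\) and smooth near \(E\). On \(E\) we have \(p_{\rho_0}=\kappa+1\) and \(\dot v_0/v_0=-1\), so \(m=\kappa\).

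Equation~\eqref{eq_mumu} reads
\begin{equation}\label{eq_N}
t(\kappa-N)=p\,p_{\rho}+b.
\end{equation}
If \(\omega^n=e^f\omega_0^n\), then \(p_{\rho}=p_{\rho_0}-\dot f=m-\dot v/v\). Substituting this, and differentiating \(P\Theta=pv/t\), we obtain
\begin{align}
\dot f&=p_{\rho_0}+\frac{b+t(N-\kappa)}{p},\label{eq_f}\\
\cE&=\frac{pm+b}{t}-\kappa-\frac{\dot c}{2pt}+\frac{c}{tp^2}\,\Theta,\qquad p=\sqrt{t^2-c}.\label{eq_E}
\end{align}
In particular \(\cE\) is a fixed function of \((t,\tau,\Theta)\). By Lemma~\ref{lem_pos}, it is positive on the whole of \(]s_-,s_{\infty}[\times]0,\infty[^2\).

\begin{lem}\label{lem_E}
\noindent
\begin{enumerate}
\item We have \(c\geq0\). If \(s_-=0\), then \(b=c=0\).
\item For a metric smooth along \(Z\), we have \(P\Theta\to0\) and \(PN\to P(s_-)\) as \(t\to s_-\).
\item If \(s_->0\), then \(s_-^2-c\geq\delta\min(1,\tau^2)\) for some \(\delta>0\). In all cases, \(|b-b(0)|\leq Cp\).
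\item For \(\tau\geq1\) and bounded \(t\), we have \(\cE\leq Ce^{-\tau}(1+\Theta)\).
\item The function \(\cE(t,\tau,\Theta)\) is non-decreasing in \(\Theta\) and non-increasing in \(\tau\).
\end{enumerate}
\end{lem}

\begin{proof}
(1) Letting \(\Theta\to\infty\) in \eqref{eq_E} gives \(c\geq0\). If \(s_-=0\), then \(c=0\). Since \(c_{\varepsilon}\geq0\) for small \(\varepsilon\) of either sign, \(b=0\) as well.

(2) The product \(P\Theta=Pp\dot t/t\) tends to zero, because \(p\to0\) if \(s_->0\), and \(P\to0\) if \(s_-=0\). By \eqref{eq_N}, the limit \(N(s_-)\) is \(\kappa-b(0)/s_-\) in the first case and \(\kappa\) in the second. It does not depend on the metric, so we may use \(\omega_0\in\Omega_s\), for which \(N(s)=-1\). Proposition~\ref{prop_scal} gives
\[ \int_{s_-}^sS_0P=\int_{s_-}^sVP+P(s)+(PN)(s_-). \]
The expansion of the Hilbert polynomial in \cite[Section~3]{KSSV2} gives the same formula with \(P(s_-)\) as last term. This holds for rational classes, hence for all classes by continuity.

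(3) By (2), \(PN_0=P(s_-)+\int_{s_-}^t(V-S_0)P\). Thus \(N(s_-)>0\), whether \(P(s_-)\) vanishes or not. This means \(b(0)<\kappa s_-\). On the other hand, letting \(\Theta\to0\) in \eqref{eq_E} gives
\[ pm+b-\frac{\dot c}{2p}\geq\kappa t. \]
Suppose \(c(\tau_1)=s_-^2\) with \(\tau_1>0\). Then \(\dot c(\tau_1)=0\). Also \(b(\tau_1)=b(0)\), because \(c_{\varepsilon}(\tau_1)\leq c_{\varepsilon}(0)\) with equality at \(\varepsilon=0\). Letting \(t\to s_-\) at \(\tau=\tau_1\) gives \(b(0)\geq\kappa s_-\), a contradiction. If \(s_-^2-c=O(\tau^4)\), we reach the same contradiction with \(t^2=s_-^2+\tau^3\) and \(\tau\to0\). This proves the lower bound. The bound on \(b\) follows, since \(p^2\geq s_-^2-c\).

(4) By (1) and (3), \(\cE\) is affine in \(\Theta\) with coefficients that are smooth in \((x,t)\) for \(0\leq x\leq e^{-1}\) and \(t\geq s_-\). They vanish at \(x=0\).

(5) The first claim follows from (1). For the second, vary the metric by \(dd^c\psi\), with \(\psi\) invariant. At the same time move the base point with velocity \(-\re\nabla^{1,0}\psi\), so that \(\mu\) does not change to first order. For \(\xi\in i\mathfrak k\), the function \(\xi(\psi)\) is real. Hence \(\psi_{j\bar k}\xi^j\bar\xi^k=\re\xi(\xi(\psi))\), and the variation of \(|\xi|^2\) is
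\[ \psi_{j\bar k}\xi^j\bar\xi^k-\re(\psi_j\xi^k\nabla_k\xi^j)=\re(\psi_{jk}\xi^j\xi^k), \]
where indices on functions denote covariant derivatives. Now
\[ \sum_a\xi_a^j\xi_a^k=\tfrac12(|\mu|^2)^{jk}=|\sigma|^2(t^jt^k+t\,t^{jk}), \]
and the field \(\sigma/|\sigma|^2\) equals \(\nabla^{1,0}t\) at a point where \(\mu=\lambda_t\). By \eqref{eq_cas}, the variations of \(\Theta\) and \(\cE\) are therefore \(\re(\psi_{jk}t^jt^k)\) and \(\re(\psi_{jk}t^{jk})\). Take \(\psi=\psi(t)\) with \(\psi'=1\) at the base point, so that \(\psi_{jk}=t_{jk}+\psi''t_jt_k\). Choose \(\psi''\) so that \(\Theta\) does not vary. Then \(\cE\) varies by \(|\psi_{jk}|^2\geq0\), while \(\tau\) varies by \(-p/t<0\).
\end{proof}

\subsection{The obstruction}\label{sec_key}

We allow \(X\) to be horospherical again.

\begin{prop}\label{prop_key}
Let \(\omega\in\Omega\) be an invariant Kähler metric on \((X,D)\) with \(S\in L^1\). Then \(t\) ranges over \(]s_-,s_+[\) on principal orbits, \(\cL_S(1)=0\), and
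\begin{equation}\label{eq_key}
F_S(t)=P\Theta+\int_t^{s_+}P\cE.
\end{equation}
In particular \(\cL_S(t)=\int_{s_-}^{s_+}P\cE\).
\end{prop}

\begin{proof}
Write \(\omega=\theta+dd^c\varphi\). As \(\tau\to\infty\), \(\dot\varphi=p-p_{\theta}\) tends to \(\lim t-s_+\). Since \(\varphi=o(\tau)\), we get \(t\to s_+\). The function \(PN\) is continuous up to \(s_+\). By Lemma~\ref{lem_E}(4) and Gronwall's lemma, \(P\Theta\) is \(C^1\) up to \(s_+\), with derivative \((PN)(s_+)\) there.

The integral \(\tau=\int p\,dt/(t\Theta)\) diverges at \(s_+\). This forces \((P\Theta)(s_+)=0\), and also \((P\Theta)'(s_+)=0\) if \(P(s_+)=0\). If \(P(s_+)>0\), then \(v\asymp\Theta\) and \(\tau^{-1}\log\Theta\to\Theta'(s_+)\). The local models give \(v\asymp e^{-\beta_+\tau}\) or \(v\asymp\tau^{-2}\), so \(\Theta'(s_+)=-\beta_+\). In all cases \((PN)(s_+)=-\beta_+P(s_+)\). By \eqref{eq_F}, \(PN=F_S'\), and \eqref{eq_key} follows.

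At \(s_-\) we have \(P\Theta=0\) and \(PN=\beta_-P(s_-)\). This is Lemma~\ref{lem_E}(2) if \(X\) is not horospherical, and follows from the argument just given otherwise. The remaining claims follow.
\end{proof}

\section{Existence of cscK metrics}\label{sec_proof}

We deduce Theorem~\ref{thm_YTD} from a description of all smooth scalar curvature functions.

\begin{thm}\label{thm_main}
Let \(A\) be a smooth function on \([s_-,s_+]\). If \(X\) is not horospherical, assume that it is a smooth function of \(t^2\). There is an invariant Kähler metric on \((X,D)\) in \(\Omega\) with \(S=A(t)\) if and only if
\begin{enumerate}
\item[(a)] \(\cL_A(1)=0\), and \(\cL_A(t)\) is zero if \(X\) is horospherical, positive otherwise;
\item[(b)] \(F_A>0\) on \(]s_-,s_+[\);
\item[(c)] \(A(s_{\pm})<V(s_{\pm})\) whenever \(\beta_{\pm}=0\).
\end{enumerate}
This metric is unique, up to the action of \(\bbC^*\) in the horospherical case.
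\end{thm}

Theorem~\ref{thm_YTD} is the case \(A=\bar S\), by the following lemma. It uses the convexity of \(V\) in the same way as \cite{RK1}; compare also \cite{Hwa94,Gua95}.

\begin{lem}\label{lem_convex}
Let \(A\) be affine, with \(\cL_A(1)=0\) and \(\cL_A(t)\geq0\). Assume \(\cL_A(t)=0\) if \(X\) is horospherical. Then (b) and (c) hold.
\end{lem}

\begin{proof}
We have \(F_A(s_-)\geq0=F_A(s_+)\) and \(F_A'(s_-)\geq0\geq F_A'(s_+)\). If \(V=A\), then \(P\) is constant and \(\beta_{\pm}=0\), which is the excluded pair. Otherwise, since \(\int F_A''\leq0\), the convex function \(V-A\) is negative on a non-empty interval \(]t_-,t_+[\) and positive outside its closure. Then \(F_A\) is positive on \(]s_-,t_-]\) and \([t_+,s_+[\) by strict convexity, and on \(]t_-,t_+[\) by strict concavity. If \(\beta_{\pm}=0\), then \(F_A\) and \(F_A'\) vanish at \(s_{\pm}\). Positivity forces \(t_{\pm}\neq s_{\pm}\), which gives (c).
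\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Write \(r=s_+-t\). Conditions (a) and (b) are necessary by Proposition~\ref{prop_key}. If \(\beta_+=0\), then \(v\asymp\tau^{-2}\) gives \(\Theta\asymp r^2\). So \(F_A\geq P\Theta\) gives (c) at \(s_+\), and likewise at \(s_-\).

Assume now (a), (b) and (c). If \(X\) is horospherical, we must take \(\Theta=F_A/P\). This defines \(t(\tau)\) up to translation of \(\tau\), and only Step~3 below is needed, at both ends. Assume that \(X\) is not horospherical, and set
\[ N=F_A'/P,\qquad R=b(0)+t(N-\kappa),\qquad y=t^2-s_-^2. \]
By \eqref{eq_F}, \(N\) is smooth on \(]s_-,s_+]\). By \eqref{eq_f}, the equation \(S=A(t)\) is equivalent to
\begin{equation}\label{eq_sys}
\int_{s_-}^tP=\int_0^{\tau}e^fv_0,\qquad\dot f=p_{\rho_0}+\frac{b-b(0)+R}{\sqrt{t^2-c}}.
\end{equation}

\smallskip\noindent\emph{Step 1: solutions near \(Z\).}
Write \(v_0\,d\tau=u^j\hat v(u)\,du\), where \(2j+2\) is the codimension of \(Z\) and \(\hat v\) is smooth and positive. Write also \(s_-^2-c=u\gamma(u)\). For \(\omega_0\), the function \(y/u=(p/\tau)^2-\gamma\) is smooth. It is positive at \(u=0\). Indeed, adding \(\pm\varepsilon\,dd^cu\) near \(Z\) changes \(p/\tau\) by \(\pm2\varepsilon\), and must keep \(p\) and \(y\) positive.

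Thus \(y\) is, for \(\omega_0\), a smooth coordinate equivalent to \(u\). It follows that \(P\,dt=y^j\hat P(y)\,dy\) with \(\hat P\) smooth and positive. It also follows that the function \(R_0=b(0)-b-p_0p_{\rho_0}\) of \(\omega_0\) is smooth in \(y\) and vanishes at \(y=0\). By Lemma~\ref{lem_E}(2),
\[ R-R_0=\frac{1}{2y^j\hat P}\int_0^y(S_0-A)\,y^j\hat P\,dy. \]
So \(R\) is smooth in \(y\), and \(|R|\leq Cy\) with \(C\) controlled by \(\sup|A|\).

Set \(w=y/u\). The first equation of \eqref{eq_sys} expresses \(w\) as a smooth positive function of \(u\) and of \(\int_0^1q^j(e^f\hat v)(qu)\,dq\). Since \(p=\tau\sqrt{w+\gamma}\), the second one expresses \(df/du\) as a smooth function of \((u,w)\). For each \(\Lambda>0\), Picard iteration gives a unique local solution with \(e^{f(0)}=\Lambda\), depending continuously on \(\Lambda\). If \(f\) is \(C^k\) in \(u\), so is \(w\), and then \(f\) is \(C^{k+1}\). Hence the solution is smooth in \(u\). The potential defined by \(\dot\varphi=p-p_0\) is smooth along \(Z\). The form \(\omega_0+dd^c\varphi\) is positive off \(Z\) by Lemma~\ref{lem_pos}, and along \(Z\) because its top power is \(e^f\omega_0^n\).

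\smallskip\noindent\emph{Step 2: shooting.}
By Lemma~\ref{lem_E}(3) and \(y\leq p^2\), we have
\begin{equation}\label{eq_bound}
|\dot f|\leq C\quad\text{as long as }t<s_+,
\end{equation}
with \(C\) independent of \(\Lambda\). The solution thus continues as long as \(t<s_+\). Let \(\mathcal A\) be the set of \(\Lambda\) for which \(t\) reaches \(s_+\) at a finite \(\tau\). Let \(\mathcal B\) be the set of those for which \(\sup t<s_+\).

By \eqref{eq_bound}, \(v\asymp\Lambda v_0\) for \(\tau\leq1\), so \(\mathcal A\) contains all large \(\Lambda\). It is open. Indeed, just before \(t\) reaches \(s_+\), the remaining volume \(\int_t^{s_+}P\) is arbitrarily small compared with \(v\). This persists for nearby \(\Lambda\), and since \(\dot v/v\) is bounded, that volume is used up in finite time.

To study \(\mathcal B\), set \(\ell=\cL_A(t)=F_A(s_-)>0\) and \(I=\int_{s_-}^tP\cE\), viewed as an increasing function of \(\tau\). Along any solution,
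\begin{equation}\label{eq_I}
0<P\Theta=F_A(t)-\ell+I.
\end{equation}
Lemma~\ref{lem_E}(4) gives \(dI/dt\leq Ce^{-\tau}(1+I)\) for \(\tau\geq1\). So there is \(C_1\), independent of \(\Lambda\), such that \(1+I(\tau)\leq(1+I(\tau_1))\exp(C_1e^{-\tau_1})\) for \(\tau\geq\tau_1\geq1\). We claim that \(\Lambda\in\mathcal B\) if and only if, for some \(\tau_1\geq1\) with \(t(\tau_1)<s_+\),
\begin{equation}\label{eq_B}
(1+I(\tau_1))\exp(C_1e^{-\tau_1})<1+\ell.
\end{equation}
If \eqref{eq_B} holds, then \(\sup I<\ell\). By \eqref{eq_I}, \(F_A(t)\) stays away from zero, so \(t\) stays away from \(s_+\). Conversely, if \(\Lambda\in\mathcal B\), then \(\Theta\leq\dot t\) has lower limit zero. So \(I\) tends to \(\ell-F_A(\sup t)\), which is less than \(\ell\) by (b), and \eqref{eq_B} holds for large \(\tau_1\).

The claim shows that \(\mathcal B\) is open. For fixed \(\tau_1\) and \(\Lambda\to0\), we have \(t(\tau_1)\to s_-\) and \(P\Theta\leq v\to0\), so \(I(\tau_1)\to0\). Hence \(\mathcal B\) contains all small \(\Lambda\). By connectedness, some \(\Lambda\) lies in neither \(\mathcal A\) nor \(\mathcal B\). It gives a Kähler metric \(\omega\) on \(G/H\) with \(S=A(t)\), and \(t\to s_+\) as \(\tau\to\infty\). Since \(\Theta\) again has lower limit zero, \(I\to\ell\), and \eqref{eq_key} holds.

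\smallskip\noindent\emph{Step 3: behavior at the closed orbit \(Y\subset X\).}
By \eqref{eq_F}, \(F_A/P=ar+O(r^2)\), where \(a=\beta_+\) if \(Y\) is a divisor, and \(a>0\) otherwise. By \eqref{eq_key} and Lemma~\ref{lem_E}(4),
\[ \Theta\leq F_A/P,\qquad\Theta=F_A/P+O(xr). \]
If \(a>0\), then \(\dot r/r=-a+O(r+x)\), so \(r\asymp\Theta\asymp e^{-a\tau}\). If \(a=0\), then \(\Theta\leq Cr^2\) gives \(\tau\geq\delta/r\) near \(Y\), so the error term is negligible. By (c), \(\Theta\asymp r^2\) and \(r\asymp1/\tau\).

Write \(\omega=\theta+dd^c\varphi\). Then \(\dot\varphi=p-p_{\theta}=O(r+x)\) and \(\ddot\varphi=\Theta+O(x)\). So \(\varphi\) is continuous along \(Y\) if \(a>0\), and is negative near \(Y\) and \(O(\log\tau)\) if \(a=0\). It extends as a \(\theta\)-plurisubharmonic function. If \(Y\) is a divisor with \(\beta_+<1\), then
\[ \omega=\theta+\dot\varphi\,dd^c\tau+\ddot\varphi\,d\tau\wedge d^c\tau, \]
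where \(dd^c\tau\) is smooth, \(\dot\varphi\to0\), and \(\ddot\varphi\asymp e^{-\beta_+\tau}\) or \(\tau^{-2}\). This is the required quasi-isometry.

It remains to prove smoothness when \(Y\subset X_{\mathrm{reg}}\setminus D\). Then \(\pi\) is the blow-up along \(Y\), so the smooth invariant functions near \(Y\) are the smooth functions of \(x\). We use \(\theta\) as reference metric near \(Y\), so that now \(\omega^n=e^f\theta^n\). Its volume pushes forward to \(x^k\hat v(x)\,dx\), with \(\hat v\) smooth and positive. Perturbing by \(\pm\varepsilon\,dd^cx\) as in Step~1 shows that \(r\asymp x\) for \(\theta\). Hence \(P\) vanishes to order \(k\) at \(s_+\).

Equation~\eqref{eq_f} takes the form \(\dot f=\Xi(x,r)\) with \(\Xi\) smooth near the origin. By the proof of Proposition~\ref{prop_key}, \(N=F_S'/P\) near \(s_+\) for both \(\omega\) and \(\theta\). Its value at \(s_+\) does not depend on the bounded function \(S\). Since \(f=0\) for \(\theta\), we get \(\Xi(0,0)=0\). So \(\dot f\) is integrable, and \(f\) is continuous at \(x=0\).

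Comparing volumes near \(Y\) shows that \(r/x\) is a smooth positive function of \(x\) and of \(\int_0^1q^k(e^f\hat v)(qx)\,dq\). Also \(df/dx=-\Xi(x,r)/x\) is a smooth function of \((x,r/x)\). As in Step~1, \(f\) and \(r\) are smooth in \(x\), hence so is \(\varphi\), and \(\omega\) is Kähler along \(Y\).

\smallskip\noindent\emph{Step 4: uniqueness.}
An invariant metric with \(S=A(t)\) solves \eqref{eq_sys}, so it is determined by \(\Lambda\). Suppose that two values \(\Lambda_1>\Lambda_2\) occur. As \(t\to s_-\),
\[ \tau^2\sim\frac{y}{w(0)},\qquad\Theta\sim\frac{y}{t^2}\sqrt{w(0)+\gamma(0)}, \]
and \(w(0)\) increases with \(\Lambda\). So, as functions of \(t\), the two solutions satisfy \(\tau_1<\tau_2\) and \(\Theta_1>\Theta_2\) near \(s_-\). As long as these inequalities hold,
\[ (P\Theta_1-P\Theta_2)'=P(\cE_1-\cE_2)\geq0 \]
by Lemma~\ref{lem_E}(5). Moreover \(\tau_1\) cannot catch up with \(\tau_2\), because \(\tau'=p/(t\Theta)\) would give \(\tau_1'<\tau_2'\) at the first meeting point. Hence \(P\Theta_1-P\Theta_2\) is positive and non-decreasing on \(]s_-,s_+[\). This is absurd, since it tends to zero at \(s_+\).
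\end{proof}

\section{Unstable classes}\label{sec_unstable}

In this section \(X\) is not horospherical. Set
\[ A=\bar S+a(t-\bar t),\qquad a=\frac{\cL(t)}{\lVert t-\bar t\rVert^2}. \]
Then \(\cL_A(1)=\cL_A(t)=0\). By Lemma~\ref{lem_convex} and Theorem~\ref{thm_main}, the profile \(\Theta_{\infty}=F_A/P\) defines a metric \(\omega_{\infty}\) on \((X_0,D_0)\) with scalar curvature \(A(t)\). It is extremal, since \(t\) generates a holomorphic circle action on \(X_0\). Distances below are those of the metric completions of the unions of principal orbits.

\begin{prop}\label{prop_conv}
Let \(\omega_i\in\Omega\) be invariant Kähler metrics on \((X,D)\) with \(\lVert S_i-A\rVert\to0\). After equivariant symplectic identifications, \(\omega_i\) converges to \(\omega_{\infty}\) locally uniformly on the union of the principal orbits. If \(\sup|S_i-A|\to0\) and \(\beta_+>0\), it also converges in the Gromov-Hausdorff sense.

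When \(X=\tX\), the same holds for metrics \(\omega_i\in\Omega_{s_i}\) on \((X,(1-\beta_i)E)\) with \((s_i,\beta_i)\to(s_+,\beta_+)\).
\end{prop}

We first derive the second theorem from this.

\begin{proof}[Proof of Theorem~\ref{thm_unstable}]
Part (1) was shown above. Here \(a\leq0\). For an invariant metric with \(S\in L^2\), Proposition~\ref{prop_key} gives \(\int(A-S)P=0\) and \(\int t(A-S)P=\int P\cE\). Hence
\begin{equation}\label{eq_pyth}
\lVert S-\bar S\rVert^2=\lVert A-\bar S\rVert^2+\lVert S-A\rVert^2+2|a|\int_{s_-}^{s_+}P\cE.
\end{equation}
Choose smooth functions \(A_{\varepsilon}\) of \(t^2\), with mean \(\bar S\), such that \(A_{\varepsilon}=A-\varepsilon(t-\bar t)+o(\varepsilon)\) uniformly. For \(s\in[s_-,s_+[\), the barycenter of the measure \(\max(t-s,0)P\,dt\) exceeds \(\bar t\) by at least a fixed positive amount. So \(F_{A_{\varepsilon}}>F_A\) on \([s_-,s_+[\) for small \(\varepsilon>0\). Condition (c) is open. By Theorem~\ref{thm_main}, \(A_{\varepsilon}\) is the scalar curvature of an invariant metric. The infimum is thus \(\lVert A-\bar S\rVert=-\cL(t)/\lVert t-\bar t\rVert\). By \eqref{eq_pyth}, every invariant minimizing sequence satisfies \(\lVert S_i-A\rVert\to0\). Parts (3) and (4) follow from Proposition~\ref{prop_conv}.

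Let \(X\) be smooth and \(D=0\). In a rational class, Donaldson's bound \cite{Don05} for the special test configuration reads \(\lVert S-\bar S\rVert\geq-\cL(t)/\lVert t-\bar t\rVert\) for every Kähler metric. It extends to real classes, since any Kähler form is a smooth limit of Kähler forms in rational classes. Finally, for convex \(g\),
\[ \cL(g)=\int F_A\,g''+\int(A-\bar S)gP\geq-\lVert A-\bar S\rVert\,\lVert g-\bar g\rVert. \]
Since \(F_A>0\) on \(]s_-,s_+[\), equality forces \(g\) to be affine.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_conv}]
If \((s_i,\beta_i)\) varies, it replaces \((s_+,\beta_+)\) in the data of \(\omega_i\), and all the estimates below are unchanged.

\smallskip\noindent\emph{Step 1: local convergence.}
The functions \(F_{S_i}\) converge uniformly to \(F_A\). By \eqref{eq_key}, \(\int P\cE_i\to0\) and \(P\Theta_i\to F_A\) uniformly. For each \(t_1\in\,]s_-,s_+[\), we have \(\tau_i(t_1)\to\infty\). Otherwise \(\tau_i\leq\tau_*\) on \(]s_-,t_1]\) along a subsequence, and \(\cE_i\geq\cE(t,\tau_*,\Theta_i)\) would contradict \(\int P\cE_i\to0\). By Lemma~\ref{lem_E}(4), \(\cE_i\to0\) locally uniformly.

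For \(s_-<t<s_+\), the fiber \(\mu^{-1}(\lambda_t)\) is a circle. The stabilizer of \(\lambda_t\) acts on it through the character \(\sigma\), whose kernel we call \(K_*\). This holds on both \(X\) and \(X_0\); see \cite{Kno11}. Choose a curve \(z_i(t)\in\mu_i^{-1}(\lambda_t)\) orthogonal to these circles. The map \((t,k)\mapsto k\cdot z_i(t)\) identifies the union of the principal orbits with \(]s_-,s_+[\times K/K_*\). The symplectic form is determined by the moment map, so it is the same for all \(i\leq\infty\).

Let \(\mathfrak m\subset\mathfrak k\) be the sum of the real root planes of \(R_X^+\). The tangent space at \(z_i(t)\) is the symplectically orthogonal sum of \(\mathfrak m\) and of the plane spanned by \(\partial_t\) and the circle. On \(\mathfrak m\), the complex structure \(J_{\infty}\) is defined by the vanishing of the \(e_{-\alpha}\). So the definition of \(\cE\) gives
\[ |J_i\zeta-J_{\infty}\zeta|_{\omega_i}^2\leq Ct\cE_i \]
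for \(\zeta\) in the unit ball of \(\mathfrak m\). Scalar products with \(\zeta\) are given by \(\omega(\cdot,J_i\zeta)\). Hence, where \(t\cE_i\leq1\),
\begin{equation}\label{eq_m}
|\zeta|^2_{\omega_i}=\omega(\zeta,J_{\infty}\zeta)+O(\sqrt{t\cE_i}),
\end{equation}
and \(\mathfrak m\) is asymptotically orthogonal to the plane. Within the plane, \(\Theta_i\) determines the length of the circle. It also determines the length of \(\partial_t\) asymptotically, since \(|\partial t|^2=\Theta_i\). This proves the first claim.

\smallskip\noindent\emph{Step 2: uniform estimates.}
Assume now \(\sup|S_i-A|\to0\) and \(\beta_+>0\). We show that, for some \(\delta>0\) and large \(i\),
\begin{equation}\label{eq_unif}
\Theta_i\geq\delta\min(t-s_-,s_+-t),\qquad\text{and that}\qquad\sup t\cE_i\to0.
\end{equation}
Fix \(t_1\in\,]s_-,s_+[\). For \(t\geq t_1\), we have \(\Theta_i\leq F_{S_i}/P\leq C\) and \(\tau_i\to\infty\), so \(\cE_i\to0\) uniformly. The lower bound near \(s_+\) then follows from \eqref{eq_key}. Near \(s_-\) it follows from \((P\Theta_i)'\geq F_{S_i}'\geq\delta P\).

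Next fix \(\tau_*\geq1\) and consider the region \(\tau\leq\tau_*\). Its volume tends to zero, and \eqref{eq_bound} holds there uniformly in \(i\). In the notation of Section~\ref{sec_proof}, it follows that \(\Lambda_i\to0\), that \(w\asymp\Lambda_i^{1/(j+1)}\), and that \(\dot y\asymp\tau w\).

Let \(\eta\in\Omega_{s_-}\) be the invariant form pulled back from a flag manifold. It is a limit of Kähler forms and its moment map takes values in \(K\cdot\lambda_{s_-}\), so \(p_{\eta}=\sqrt{s_-^2-c}\). Thus \(p=\sqrt{y+p_{\eta}^2}\), where either \(p_{\eta}=0\) or \(p_{\eta}\asymp\tau\), by Lemma~\ref{lem_E}. In both cases \((p-p_{\eta})/\tau\) and \(\dot p-\dot p_{\eta}\) tend to zero uniformly. So \(\omega_i\to\eta\) uniformly on \(\{\tau\leq\tau_*\}\). On the flag manifold, \(\sum_a|\xi_a|^2=\langle\lambda_{s_-},2\varpi\rangle\). By \eqref{eq_cas}, \(\Theta_i+t\cE_i\to0\) uniformly on this region.

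In the remaining region, \(\tau\geq\tau_*\) and \(t\leq t_1\). There \((P\Theta_i)'\leq CP(1+\Theta_i)\), and \(P\) is comparable to a non-decreasing function. So \(\Theta_i\leq C\) for large \(i\), with \(C\) independent of \(\tau_*\). Hence \(\cE_i\leq Ce^{-\tau_*}\). Since \(\tau_*\) is arbitrary, \eqref{eq_unif} follows.

\smallskip\noindent\emph{Step 3: distances.}
By \eqref{eq_unif}, the set \(\{s_-+\varepsilon\leq t\leq s_+-\varepsilon\}\) is \(O(\sqrt{\varepsilon})\)-dense, uniformly for large \(i\). So it suffices to show \(d_i(z,z')\to d_{\infty}(z,z')\) for principal points \(z,z'\). Step~1 gives \(\limsup d_i\leq d_{\infty}\).

For the reverse inequality, note that the completion of \(\omega_{\infty}\) adds the two closed orbits \(K\cdot\lambda_{s_{\pm}}\), with their homogeneous Kähler metrics. Near each of them, let \(\varrho\) be the \(d_{\infty}\)-distance to it, and set \(\Pi(t,k)=k\cdot\lambda_{s_{\pm}}\). The function \(h=d_{\infty}(z,\cdot)\) satisfies \(|h-h\circ\Pi|\leq\varrho\). Given \(\varepsilon>0\), modify \(h\) very near the closed orbits to
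\[ \tilde h=\psi(\varrho)\,h+(1-\psi(\varrho))\,h\circ\Pi, \]
where \(\psi\) is a logarithmic cut-off function, zero near \(0\), with \(|\psi'(\varrho)|\leq\varepsilon/\varrho\).

The function \(h\circ\Pi\) is a Lipschitz function of \(\mu\). Where it exists, its Hamiltonian vector is thus given by a bounded element of \(\mathfrak m\). As \(t\to s_{\pm}\), this element tends uniformly to the Hamiltonian vector of \(h\) on the closed orbit. By \eqref{eq_m} and \eqref{eq_unif}, \(h\circ\Pi\) is locally \((1+\varepsilon)\)-Lipschitz for \(\omega_i\), for \(t\) close to \(s_{\pm}\) and large \(i\leq\infty\). Off a compact set of principal orbits, \(\tilde h=h\circ\Pi\), and on that compact set Step~1 applies. Hence \(\tilde h\) is \((1+3\varepsilon)\)-Lipschitz for \(d_i\) when \(i\) is large. This gives \(d_{\infty}(z,z')\leq(1+3\varepsilon)d_i(z,z')\).
\end{proof}

If \(X=\tX\), then \(\cL(t)\) is an affine function of \(\beta=\beta_+\), with slope \(P(s_+)(s_+-\bar t)>0\). Let \(\beta_0\in\bbR\) be its zero. Theorem~\ref{thm_YTD} and Proposition~\ref{prop_conv} give the following.

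\begin{cor}\label{cor_wall}
For \(\beta\in[0,1]\), the class \(\Omega\) contains an invariant cscK metric on \((\tX,(1-\beta)E)\) if and only if \(\beta>\beta_0\). If \(0<\beta_0<1\), then as \(\beta\) decreases to \(\beta_0\), these metrics converge in the Gromov-Hausdorff sense to the cscK metric on \(X_0\) with cone angle \(2\pi\beta_0\).
\end{cor}

\section{Examples}\label{sec_ex}

\subsection{Cone angles along the diagonal}

Let \(\mathrm{SL}_2\) act diagonally on \(\bbP^1\times\bbP^1\), so that \(E\) is the diagonal. For the class of bidegree \((d_1,d_2)\), we have \(s_{\pm}=|d_1\pm d_2|/2\), \(P=2t\) and \(V=1/t\). With \(k=s_-/s_+\),
\[ \cL(t)=\frac{s_+^2(1-k)}{3(1+k)}\left(2\beta(1+2k)-(1+2k+3k^2)\right). \]
An invariant cscK metric with cone angle \(2\pi\beta\leq2\pi\) along the diagonal thus exists if and only if
\[ \beta>\beta_0=\frac{1+2k+3k^2}{2+4k}. \]
The limit at \(\beta_0\) is the quadric cone if \(d_1=d_2\), and the second Hirzebruch surface otherwise. For \(\bbP^2\) with a conic, \(s_-=0\), \(P=4t\) and \(V=1/(2t)\). We find the threshold \(\beta_0=1/4\) of \cite{LS}.

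\subsection{Crossing a wall in the Kähler cone}

The \(G_2\)-manifold of \cite[Section~4.1]{RK1} has Kähler classes \(\Omega_s\), for \(0<s<1\). They are shown there to be stable exactly for \(s<s_0\simeq0.972\). As \(s\) increases to \(s_0\), the smooth cscK metrics converge in the Gromov-Hausdorff sense to a cscK metric on the horospherical degeneration. For \(s>s_0\), this degeneration carries the extremal metric which computes the infimum of the Calabi functional. A Calabi flow which exists for all time minimizes that functional \cite{Str}. So Theorem~\ref{thm_unstable}(3) gives the limit of any such flow which is invariant.

\subsection{Complete metrics}

Suppose that \(X\) is not horospherical, that \(X\neq\tX\), and that \(\Omega\) is stable. Since \(P(s_+)=0\), the invariant \(\cL(t)\) of \((\tX,E,\Omega_s)\) tends to that of \((X,\Omega)\) as \(s\) increases to \(s_+\). For \(s\) close to \(s_+\), the open orbit therefore carries a complete cscK metric of Poincaré type in \(\Omega_s\). This applies to the two Kähler-Einstein manifolds of Picard rank one studied in \cite[Section~4.2]{RK1}.

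\end{document}
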